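\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}

\title[A short existence proof for cohesive-type fracture]{A short existence proof for quasistatic cohesive-type fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}
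\subjclass[2020]{49J45, 49Q20, 74A45}
\keywords{Cohesive fracture, quasistatic evolution, jump transfer, defect measure, Gronwall inequality.}

\begin{document}

\begin{abstract}
Crismale and Friedrich recently showed that globally stable quasistatic evolutions exist, in every dimension and with a free crack path, for cohesive surface energies with an activation threshold. We give a short proof of their theorem which relies only on textbook properties of $\SBV$ functions. Its core is a jump-transfer estimate whose error is linear in the defect of the surface energy along the approximating sequence. Inserted into the stability inequality of the time-discrete scheme, this estimate gives a Gronwall inequality for the defect, which therefore vanishes. Neither $\Gamma$-convergence, nor integral representation, nor a notion of convergence for crack sets is needed.
\end{abstract}

\maketitle

\section{Introduction}

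When a body is loaded slowly, the growth of its cracks can be modeled as a rate-independent process. This paper concerns the existence of such evolutions when the path of the crack is unknown and its energy depends on how far it has been opened.

\textbf{The broader context -- stability and energy balance.}
An energetic solution of a rate-independent system \cite{MR, MT} is globally stable at each time and satisfies an energy balance. It is usually constructed as a limit of time-incremental minimizers. In fracture, the delicate point is the stability of the limit: a competitor may jump along the limit crack at little or no cost, and it has to be replaced by competitors which jump along the approximating cracks instead.

\textbf{The setting -- cohesive energies with a threshold.}
We consider scalar displacements $u$ and the energy
\[
\int |\nabla u|^2 \di x + \int_{J_u} g(|[u]|) \di \H^{d-1},
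\]
where $[u]$ is the opening along the jump set $J_u$. A constant density $g$ describes brittle fracture, and an increasing one describes cohesive forces in the sense of {\sc Barenblatt} \cite{Bar}. Here $g(0^+)>0$, so that creating a crack has a positive cost per unit area, however small the opening. At each point, the material remembers the largest opening reached so far.

\textbf{Earlier work on quasistatic crack growth.}
For the brittle model of {\sc Francfort} and {\sc Marigo} \cite{FM}, existence was proved in \cite{DT} for planar cracks with a bounded number of components. {\sc Francfort} and {\sc Larsen} \cite{FL} treated general cracks by means of their jump-transfer lemma, see also \cite{DFT} for nonlinear elasticity and \cite{GP} for an approach by $\Gamma$-convergence. Cohesive evolutions were constructed along a prescribed path in \cite{CT, CLO, DZ} and in dimension one in \cite{BCI}, while \cite{Gia} derives a brittle evolution from time-discrete cohesive ones in large bodies.

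Existence for a free cohesive crack in any dimension is due to {\sc Crismale} and {\sc Friedrich} \cite{CF}, whose proof is the only one we are aware of. They show that jump transfer can fail if the approximating cracks oscillate or split into branches, and that both phenomena produce an excess of surface energy. Accordingly, they prove convergence of the surface energies first and stability last. Their argument uses an integral representation theorem for $\Gamma$-limits with precrack, a new convergence for memory variables, a relaxed notion of stability, a covering of the crack by cubes, and an induction in time on the slices of each cube.

\textbf{The present paper.}
We prove the full existence theorem of \cite{CF} without any of these tools. No result of \cite{CF} is used, and the facts that we quote about $\SBV$ functions are listed in Section~\ref{sec:prel}.

\textbf{Proof strategy.}
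Let $\mu$ be the weak$^*$ limit of the surface energy measures of the time-discrete evolutions at a given time. Let $\theta$ be the largest opening of the limit displacements at finitely many times up to that one. We work with the \emph{defect}
\[
\delta := \mu - g(\theta)\H^{d-1} \ge 0 .
\]
The proof has three ingredients.

(1) Jump transfer is always possible, at a price which is linear in the defect. Any bounded competitor $v$ can be moved onto the approximating cracks with an asymptotic dissipation of at most
\[
\int \big(g(|[v]|)-g(\theta)\big)^+ \di \H^{d-1} + L \int \big(|[v]|-\theta\big)^+ \di \delta ,
\]
where $L$ depends only on $g$ (Theorem~\ref{thm:transfer}).

(2) Given times $s_0<\dots<s_k$, we test stability at time $s_{i-1}$ with the discrete displacement at time $s_i$, replaced near a set $B$ by the transfer of its own limit. For the corresponding openings $\theta_i$ and defects $\delta_i$, this gives
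\[
\delta_i(B) \le \int_B \big(1+L(\theta_i-\theta_{i-1})\big) \di \delta_{i-1} + \gamma_i
\]
with an error $\gamma_i$ independent of $B$. Since $\delta_0=0$ and the openings are bounded, Gronwall's argument bounds the mass of $\delta_k$ by $C\sum_i\gamma_i$ (Proposition~\ref{prop:defect}).

(3) By convexity, the discrete strains have asymptotically bounded quadratic variation in time. Hence $\sum_i\gamma_i$ is small for \emph{every} fine partition (Lemma~\ref{lem:slack}), and no special choice of Riemann sums is needed. The energy balance follows from the same estimate.

Thus the defect tends to zero as the partition is refined, and (1) yields stability.

Several ideas come from earlier work. From \cite{CF} we take the plan of proving energy convergence before stability, the distinction between oscillation and branching, and the rescaling of a cost-free profile. Lemma~4.11 of \cite{CF} corresponds to (1) in the absence of a defect, and the slicing induction in \cite[Subsection~5.3]{CF} is also a Gronwall argument in the opening. Choosing level sets by the coarea formula and reflecting the competitor goes back to \cite{FL}. Approximate incremental minimizers appear in \cite{MRS}, and (3) is in the spirit of the regularity estimates for uniformly convex energies in \cite{MT}. Our contribution is the quantitative estimate (1) and its combination with (2) and (3).

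\textbf{Outline of the paper.}
The theorem is stated in Section~\ref{sec:setting}. Section~\ref{sec:prel} collects standard facts and an elementary semicontinuity inequality. The transfer estimate is proved in Section~\ref{sec:transfer}, and the evolution is constructed in Section~\ref{sec:proof}.

\textbf{Notation.}
We follow \cite{AFP} and abbreviate $\H:=\H^{d-1}$. The space $\SBV^2$ consists of the $\SBV$ functions $u$ with $\nabla u\in L^2$ and $\H(J_u)<\infty$. The opening $|[u]|$ is the Borel function equal to $|u^+-u^-|$ on $J_u$ and to $0$ at all other points of $\R^d$. Inclusions between rectifiable sets and inequalities between surface densities are meant up to $\H$-null sets. We write $\psi\H$ for the measure $B\mapsto\int_B\psi\di\H$, and $a\vee b$, $a\wedge b$ for the maximum and the minimum. A \emph{graph} is a set of the form $\{x_d=\rho(x')\}$ in some orthonormal coordinates $(x',x_d)$, with $\rho\in C^1_c(\R^{d-1})$.

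\section{Setting and main result}\label{sec:setting}

In this section we recall the model of \cite{CF} and state the theorem. Let $\Omega\subset\Omega'\subset\R^d$ be bounded Lipschitz domains such that $\Omega'\sm\ol\Omega$ is Lipschitz, and let $\partial_D\Omega:=\partial\Omega\cap\Omega'$. The norm and the scalar product of $L^2(\Omega';\R^d)$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The density $g\colon[0,\infty)\to[0,\infty)$ is nondecreasing, with $g(0)=0$ and $g(0^+)=c_g>0$. We assume that, for some $C_g>0$ and all $a,b>0$,
\begin{align}
g(a+b)+c_g&\le g(a)+g(b), \label{g1}\\
g(a+b)&\le \big(g(a)+C_g b\big)\wedge C_g. \label{g2}
\end{align}
Thus, on $(0,\infty)$, the function $g$ is $C_g$-Lipschitz and $c_g\le g\le C_g$. For $u\in\SBV^2(\Omega')$ we set
\[
E(u):=\|\nabla u\|^2+\int_{J_u}g(|[u]|)\di\H .
\]
The loading is a function $w\in W^{1,1}(0,T;H^1(\Omega'))$ such that, for some $M>0$,
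\begin{equation}\label{wbound}
\|w(t)\|_\infty\le M\quad\text{for all }t\in[0,T].
\end{equation}
It is imposed through the spaces
\[
X(t):=\{v\in\SBV^2(\Omega')\colon v=w(t)\text{ on }\Omega'\sm\ol\Omega\}.
\]
Let $\mathcal C$ be the class of pairs $(K,\psi)$, where $K\subset\Omega\cup\partial_D\Omega$ is rectifiable with $\H(K)<\infty$ and $\psi\colon K\to[0,\infty)$ is Borel. We extend $\psi$ by zero outside $K$. The set $AD(w(t),K,\psi)$ of admissible displacements consists of all $u\in X(t)$ with $J_u\subset K$ and $g(|[u]|)\le\psi$ on $J_u$. Only admissible displacements enter the theorem, and their energy is (see \cite[(2.9)]{CF})
\[
\E(u,K,\psi):=\|\nabla u\|^2+\int_K\psi\di\H .
\]

\begin{theorem}[{Existence of a quasistatic evolution, \cite[Theorem~2.1]{CF}}]\label{thm:main}
Let $w\in W^{1,1}(0,T;H^1(\Omega'))$ satisfy \eqref{wbound}. There are $(K(t),\psi(t))\in\mathcal C$ and $u(t)\in AD(w(t),K(t),\psi(t))$, $t\in[0,T]$, with the following properties.
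\begin{itemize}
\item[(a)] \emph{Initial condition}: $u(0)$ is a minimizer of $E$ in $X(0)$.
\item[(b)] \emph{Irreversibility}: if $s\le t$, then $K(s)\subset K(t)$ and $\psi(s)\le\psi(t)$ on $K(s)$.
\item[(c)] \emph{Global stability}: if $t\in[0,T]$, if $(H,\zeta)\in\mathcal C$ satisfies $K(t)\subset H$ and $\psi(t)\le\zeta$ on $K(t)$, and if $v\in AD(w(t),H,\zeta)$, then
\[
\E(u(t),K(t),\psi(t))\le\E(v,H,\zeta).
\]
\item[(d)] \emph{Energy balance}: $t\mapsto\E(u(t),K(t),\psi(t))$ is absolutely continuous, and
\[
\frac{\mathrm d}{\mathrm dt}\E(u(t),K(t),\psi(t))=2\langle\nabla u(t),\partial_t\nabla w(t)\rangle\quad\text{for a.e.\ }t\in[0,T].
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:history}
As in \cite[Remark~2.2]{CF}, the evolution we construct has the property that $K(t)$ is the essential union of the sets $J_{u(s)}$, and $\psi(t)$ the essential supremum of the functions $g(|[u(s)]|)$, over $s\in[0,t]$. This follows from \eqref{defpsi} and (b). Since $g$ need not be strictly increasing, the brittle case is included.
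\end{remark}

\section{Preliminaries}\label{sec:prel}

Here we list the results that we quote, introduce the dissipation, and prove a semicontinuity inequality.

\subsection{Facts on $\SBV$ functions}
We write $u_n\wto u$ if $u_n,u\in\SBV^2(\Omega')$, $u_n\to u$ in $L^2(\Omega')$, and
\begin{equation}\label{bounded}
\sup_n\big(\|u_n\|_\infty+\|\nabla u_n\|+\H(J_{u_n})\big)<\infty .
\end{equation}
Below, $A\subset\Omega'$ is open.
\begin{itemize}
\item[(P1)] \emph{Compactness} \cite[Theorems~4.7, 4.8]{AFP}. A sequence satisfying \eqref{bounded} has a subsequence with $u_n\wto u$ for some $u$. If $u_n\wto u$, then $\nabla u_n\to\nabla u$ weakly in $L^2$.
\item[(P2)] \emph{Traces and calculus} \cite[Theorems~3.77, 3.78, 3.96]{AFP}. A function $u\in\SBV^2(A)$ has an approximate limit at $\H$-a.e.\ point of $A\sm J_u$, and $\H$-almost all of $J_u$ is covered by countably many graphs. On any graph, the traces of $u$ from above and from below exist $\H$-a.e.\ in $A$, and they coincide with $u^\pm$ on $J_u$, up to orientation. Sums, products, truncations, and bi-Lipschitz $C^1$ changes of variables preserve $\SBV^2\cap L^\infty$, with the usual rules for traces and approximate gradients. Functions in $H^1$ have $\H$-null jump set.
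\item[(P3)] \emph{Coarea formula} \cite[Theorem~3.40]{AFP}. For $u\in\SBV^2(\Omega')$, almost all sets $\{u>c\}$ have finite perimeter in $\Omega'$, and
\[
\int_\R\H\big((A\cap\partial^*\{u>c\})\sm J_u\big)\di c=\int_A|\nabla u|\di x .
\]
\item[(P4)] \emph{Total variation} \cite[Chapter~3]{AFP}. If $z\in\BV(A)$ takes finitely many values, then $z\in\SBV^2(A)$, $\nabla z=0$, and $|\mathrm D(f\circ z)|(A)=\int_{J_z}|f(z^+)-f(z^-)|\di\H$ for every real function $f$. The total variation in $A$ is lower semicontinuous in $L^1(A)$.
\end{itemize}
Our measures are finite Borel measures on $\R^d$ supported in the compact set $\ol{\Omega'}$. Under weak$^*$ convergence of nonnegative measures, the total masses therefore converge. The measure of an open set is lower semicontinuous, and that of a closed set is upper semicontinuous.

\subsection{The dissipation}
A \emph{memory variable} is a Borel function $\psi\colon\R^d\to[0,\infty)$ which vanishes outside $\Omega'$ and satisfies $\int\psi\di\H<\infty$. For $v\in\SBV^2(\Omega')$ and a Borel set $B$ we define
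\[
\D(v,\psi;B):=\int_B\big(g(|[v]|)-\psi\big)^+\di\H,\qquad\D(v,\psi):=\D(v,\psi;\R^d).
\]
Adding an $H^1$ function to $v$ does not change $\D$. Truncation at $\pm M$ maps $X(t)$ into itself and increases neither $\|\nabla v\|$ nor $\D(v,\psi)$. We also note that
\begin{equation}\label{Dlip}
\D(v,\psi)\le\D(v,\psi')+\int(\psi'-\psi)\di\H\quad\text{if }\psi\le\psi',
\end{equation}
and that, for $\phi\in C^1(\R^d;[0,1])$,
\begin{equation}\label{convex}
|[\phi v+(1-\phi)v']|\le|[v]|\vee|[v']| .
\end{equation}
In particular, the set $\{v\colon\D(v,\psi)=0\}$ is convex.

\subsection{Lower semicontinuity with a remainder}
The next lemma quantifies the energy that is lost when a jump is split into smaller ones. It is the only place where \eqref{g1} enters.

\begin{lemma}\label{lem:split}
Let $A\subset\Omega'$ be open and $\theta>0$. Let $z_n,z\in\BV(A)$ take values in a fixed finite subset of $[0,1]$, with $z_n\to z$ in $L^1(A)$. If $S\subset A$ is a Borel set on which $|[z]|=1$, then
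\[
g(\theta)\H(S)\le\liminf_{n\to\infty}\Big(\int_A g(\theta|[z_n]|)\di\H-\frac{c_g}{2}\,\H\big(A\cap\{0<|[z_n]|<1\}\big)\Big).
\]
\end{lemma}

\begin{proof}
Define a nondecreasing function on $[0,1]$ by $f(0):=0$, $f(1):=g(\theta)$, and $f(y):=g(\theta y)-c_g/2$ for $0<y<1$. If $0\le y'<y\le1$ and $y-y'<1$, then
\[
f(y)-f(y')\le g(\theta(y-y'))-c_g/2 .
\]
Indeed, equality holds for $y'=0$. For $y'>0$, the left-hand side is at most $g(\theta y)-g(\theta y')+c_g/2$, and \eqref{g1} applies. By (P4), the expression under the $\liminf$ is therefore at least $|\mathrm D(f\circ z_n)|(A)$. Since $f\circ z_n\to f\circ z$ in $L^1(A)$ and $|\mathrm D(f\circ z)|(A)\ge g(\theta)\H(S)$, the claim follows from (P4).
\end{proof}

\section{Jump transfer with a defect}\label{sec:transfer}

This section contains the main tool of the paper. Throughout, $(\psi_n)_n$ is a sequence of memory variables with $\psi_n\H\wsto\mu$, and $L:=3C_g/c_g$. Subsequences are not relabeled.

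\begin{theorem}[Transfer estimate]\label{thm:transfer}
For $j=0,\dots,k$, let $u_n^j\wto u^j$, with $u_n^j=u^j$ on $\Omega'\sm\ol\Omega$ and $g(|[u_n^j]|)\le\psi_n$. Set
\[
\theta:=\max_{0\le j\le k}|[u^j]|,\qquad\delta:=\mu-g(\theta)\H .
\]
\begin{itemize}
\item[(i)] The measure $\delta$ is nonnegative.
\item[(ii)] Let $v\in\SBV^2(\Omega')\cap L^\infty(\Omega')$, let $G\subset\R^d$ be a Borel set, and let $\eta>0$. Along a subsequence, there are $v_n\in\SBV^2(\Omega')$ with $v_n=v$ on $\Omega'\sm\ol\Omega$ such that $v_n\to v$ and $\nabla v_n\to\nabla v$ strongly in $L^2$, and
\begin{equation}\label{transfer}
\limsup_{n\to\infty}\D(v_n,\psi_n;G)\le\D(v,g(\theta);G)+L\int_G\big(|[v]|-\theta\big)^+\di\delta+\eta .
\end{equation}
\end{itemize}
\end{theorem}

We first treat a compact piece of a single jump set, with constant openings.

\begin{lemma}[Transfer of a constant opening]\label{lem:piece}
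Let $u_n\wto u$ with $g(|[u_n]|)\le\psi_n$. Let $S\subset J_u$ be compact, and let $a,b\in\R$ satisfy $u^-\le a<b\le u^+$ on $S$. Set $\theta:=b-a$. Then
\[
\Delta:=\mu(S)-g(\theta)\H(S)\ge0 .
\]
Moreover, given $\xi\ge\theta$ and $\eta>0$, there are an open set $A$ with $S\subset A\subset\Omega'$, a step function $q\colon\R\to[0,1]$, and a subsequence with the following properties. The functions $z_n:=q(u_n)$ and $z:=q(u)$ lie in $\BV(\Omega')$, $z_n\to z$ a.e., $z^-=0$ and $z^+=1$ on $S$, and
\begin{equation}\label{piece}
\limsup_{n\to\infty}\D(\xi z_n,\psi_n;A)\le\big(g(\xi)-g(\theta)\big)\H(S)+L(\xi-\theta)\Delta+\eta .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: A profile with almost no dissipation.}
Fix $\eps>0$. Choose $m\in\mathbb N$ such that $\ell:=\theta/m$ satisfies $2C_g\ell\,\H(J_{u_n})\le\eps$ for all $n$. The set $S$ is compact and Lebesgue-null, and $(\nabla u_n)_n$ is bounded in $L^2$. Hence there is an open set $A$ with $S\subset A\subset\Omega'$ and
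\begin{equation}\label{choiceA}
\mu(\ol A)\le\mu(S)+\eps,\qquad\frac{C_g}{\ell}\int_A|\nabla u_n|\di x\le\frac\eps2\quad\text{for all }n .
\end{equation}
For $c\in(a,a+\ell)$ consider
\[
q_c:=\frac1m\sum_{i=0}^{m-1}\chi_{(c+i\ell,\infty)},\qquad p_n(c):=C_g\sum_{i=0}^{m-1}\H\big((A\cap\partial^*\{u_n>c+i\ell\})\sm J_{u_n}\big).
\]
By (P3) and \eqref{choiceA}, the mean value of $p_n$ on $(a,a+\ell)$ is at most $\eps/2$. By Fatou's lemma, $\liminf_n p_n(c)<\eps$ for a set of values $c$ of positive measure. We pick $c$ in this set such that all the sets $\{u_n>c+i\ell\}$ and $\{u>c+i\ell\}$ have finite perimeter and the sets $\{u=c+i\ell\}$ are Lebesgue-null. We put $q:=q_c$ and pass to a subsequence with $p_n(c)\le\eps$ and $u_n\to u$ a.e. Then $z_n,z\in\BV(\Omega')$ and $z_n\to z$ a.e. As $q=0$ near $(-\infty,a]$ and $q=1$ near $[b,\infty)$, we have $z^-=0$ and $z^+=1$ on $S$.

The function $\theta q$ differs by at most $\ell$ from the $1$-Lipschitz function $y\mapsto(y-a)^+\wedge\theta$. Therefore $\theta|[z_n]|\le|[u_n]|+2\ell$, and \eqref{g2} gives $g(\theta|[z_n]|)\le\psi_n+2C_g\ell$ on $J_{u_n}$. On $J_{z_n}\sm J_{u_n}$ we use $g\le C_g$. This yields
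\begin{equation}\label{free}
\D(\theta z_n,\psi_n;A)\le2C_g\ell\,\H(J_{u_n})+p_n(c)\le2\eps .
\end{equation}

\emph{Step 2: Oscillation and branching are bounded by $\Delta$.}
From \eqref{choiceA} and \eqref{free} we obtain
\begin{equation}\label{upper}
\limsup_{n\to\infty}\int_Ag(\theta|[z_n]|)\di\H\le\mu(\ol A)+2\eps\le g(\theta)\H(S)+\Delta+3\eps .
\end{equation}
Let $\Sigma_n:=A\cap\{|[z_n]|=1\}$ and $\Sigma_n':=A\cap\{0<|[z_n]|<1\}$. Comparing \eqref{upper} with Lemma~\ref{lem:split} shows
\begin{equation}\label{branch}
\limsup_{n\to\infty}\H(\Sigma_n')\le\frac{2}{c_g}(\Delta+3\eps).
\end{equation}
In particular $\Delta\ge0$, since $\eps$ is arbitrary. The integral in \eqref{upper} is at least $g(\theta)\H(\Sigma_n)$, and $g(\theta)\ge c_g$. Thus also
\begin{equation}\label{osc}
\limsup_{n\to\infty}\H(\Sigma_n)\le\H(S)+\frac{1}{c_g}(\Delta+3\eps).
\end{equation}

\emph{Step 3: Increasing the opening.}
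For $0<y\le1$ we have $0\le g(\xi y)-g(\theta y)\le C_g(\xi-\theta)$. Hence
\[
\D(\xi z_n,\psi_n;A)\le\D(\theta z_n,\psi_n;A)+\big(g(\xi)-g(\theta)\big)\H(\Sigma_n)+C_g(\xi-\theta)\H(\Sigma_n').
\]
By \eqref{free}, \eqref{branch}, and \eqref{osc}, the $\limsup$ of the right-hand side is at most
\[
2\eps+\big(g(\xi)-g(\theta)\big)\H(S)+L(\xi-\theta)(\Delta+3\eps).
\]
For small $\eps$ this is \eqref{piece}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $K:=\bigcup_jJ_{u^j}=\{\theta>0\}$ and $\xi:=|[v]|\vee\theta$. (For part (i), take $v=0$.) Fix a Borel set $G$ and $\eps\in(0,1)$.

\emph{Step 1: Decomposition of the crack and proof of {\rm (i)}.}
By (P2), for $\H$-a.e.\ $x\in K$ we can choose an index $j$ with $|[u^j]|(x)=\theta(x)$, a graph $\Gamma\ni x$ from a fixed countable family (containing each graph with both orientations), and rational numbers $a<b$ and $\bar\xi$ such that, at $x$,
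\begin{equation}\label{conditions}
(u^j)^-\le a<b\le(u^j)^+,\qquad\theta-\eps\le b-a\le\theta,\qquad\xi\le\bar\xi\le\xi+\eps .
\end{equation}
Here $\pm$ denote the traces from above and from below $\Gamma$. There are only countably many choices, and $\H(K)<\infty$. By inner regularity, we thus find disjoint nonempty compact sets $S_1,\dots,S_N\subset K\cap G$ with
\begin{equation}\label{exhaust}
\H\Big((K\cap G)\sm\bigcup\nolimits_lS_l\Big)\le\eps,
\end{equation}
such that one choice $(j_l,\Gamma_l,a_l,b_l,\xi_l)$ satisfies \eqref{conditions} at all points of $S_l\subset\Gamma_l$. Put $\theta_l:=b_l-a_l\le\xi_l$ and $\Delta_l:=\mu(S_l)-g(\theta_l)\H(S_l)$. Lemma~\ref{lem:piece} gives $\Delta_l\ge0$, and $g(\theta)\le g(\theta_l)+C_g\eps$ on $S_l$. Therefore
\[
\mu(G)\ge\sum_lg(\theta_l)\H(S_l)\ge\int_Gg(\theta)\di\H-C_g\eps\big(\H(K)+1\big).
\]
As $\eps$ and $G$ are arbitrary, (i) follows.

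\emph{Step 2: Construction of $v_n$.}
Write $\Gamma_l=\{x_d=\rho(x')\}$, and let $\Phi(x',x_d):=(x',2\rho(x')-x_d)$ be the reflection across $\Gamma_l$. On the open neighborhood $U_l:=\Omega'\cap\Phi(\Omega')$ of $S_l$, let $h_l$ be the truncation at $\pm\xi_l$ of the function
\[
\operatorname{sign}\big(x_d-\rho(x')\big)\,\big(v-v\circ\Phi\big).
\]
Then $h_l\in\SBV^2(U_l)$ and $|h_l|\le\xi_l$. Since $|[v]|\le\xi_l$ on $S_l$, both traces of $h_l$ equal $v^+-v^-$ at $\H$-a.e.\ point of $S_l$.

For $l=1,\dots,N$ in turn, apply Lemma~\ref{lem:piece} to $(u_n^{j_l})_n$ and $S_l$, with $\xi_l$ and $\eps/N$ in place of $\xi$ and $\eta$. Along a common subsequence, we obtain sets $A_l$ and functions $z_{l,n}$, $z_l$. Both traces of $v-h_lz_l$ equal $v^-$ at $\H$-a.e.\ point of $S_l$. Consequently,
\begin{equation}\label{nojump}
\text{neither $h_l$ nor $v-h_lz_l$ jumps on $S_l$, up to an $\H$-null set.}
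\end{equation}
The set $Z_l:=(J_v\cup J_{h_l}\cup J_{z_l})\sm S_l$ has finite measure and does not meet the compact set $S_l$. Shrinking $A_l$ around $S_l$ preserves \eqref{piece}. So we may assume that the sets $A_l\subset U_l$ are pairwise disjoint and that $\H(A_l\cap Z_l)\le\eps/N$. Choose $\phi_l\in C_c^\infty(A_l;[0,1])$ equal to $1$ near $S_l$, and define
\[
v_n:=v+\sum_{l=1}^N\phi_lh_l\,(z_{l,n}-z_l).
\]
On $\Omega'\sm\ol\Omega$ we have $u_n^{j_l}=u^{j_l}$, hence $z_{l,n}=z_l$ and $v_n=v$. Moreover,
\[
\nabla v_n-\nabla v=\sum_l(z_{l,n}-z_l)\nabla(\phi_lh_l).
\]
By dominated convergence, $v_n\to v$ and $\nabla v_n\to\nabla v$ in $L^2$.

\emph{Step 3: Proof of \eqref{transfer}.}
In $A_l$ we write $v_n=(v-\phi_lh_lz_l)+\phi_lh_lz_{l,n}$. By \eqref{nojump} and the definition of $Z_l$, the functions $v-\phi_lh_lz_l$ and $\phi_lh_l$ have approximate limits at $\H$-a.e.\ point of $A_l\sm Z_l$. At such points, $|[v_n]|\le\xi_l|[z_{l,n}]|$. Using $g\le C_g$ on $Z_l$, we get
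\[
\D(v_n,\psi_n;A_l)\le\D(\xi_lz_{l,n},\psi_n;A_l)+C_g\eps/N .
\]
Outside $\bigcup_lA_l$ we have $|[v_n]|=|[v]|$. Therefore \eqref{piece} and \eqref{exhaust} give
\[
\limsup_{n\to\infty}\D(v_n,\psi_n;G)\le\int_{G\sm K}g(|[v]|)\di\H+\sum_l\Big(\big(g(\xi_l)-g(\theta_l)\big)\H(S_l)+L(\xi_l-\theta_l)\Delta_l\Big)+(2C_g+1)\eps .
\]
By \eqref{conditions} we have $\Delta_l\le\delta(S_l)+C_g\eps\H(S_l)$ and, at every point of $S_l$,
\[
g(\xi_l)-g(\theta_l)\le\big(g(|[v]|)-g(\theta)\big)^++2C_g\eps,\qquad\xi_l-\theta_l\le\big(|[v]|-\theta\big)^++2\eps .
\]
Since $g(\theta)=0$ outside $K$, we arrive at \eqref{transfer} with $C\eps$ in place of $\eta$. The constant $C$ depends only on $g$, $\sup\xi$, $\H(K)$, and $\delta(\R^d)$, so it remains to take $\eps$ small.
\end{proof}

\section{Proof of the existence result}\label{sec:proof}

We now prove Theorem~\ref{thm:main} by time discretization. Subsection~\ref{sub:est} contains the estimates for the discrete evolutions, and in Subsection~\ref{sub:proof} we pass to the limit. The bound on the defect which is used there is proved in Subsection~\ref{sub:defect}. From now on, $C$ denotes constants depending only on $g$, $w$, and $M$, and
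\[
W(t):=\int_0^t\|\partial_t\nabla w(\tau)\|\di\tau,\qquad\text{so that }\ \|\nabla w(t)-\nabla w(s)\|\le W(t)-W(s)\ \text{ for }s\le t .
\]

We start with the initial value. Take a minimizing sequence $(v_n)_n$ for $E$ in $X(0)$, truncated at $\pm M$. It satisfies \eqref{bounded}, because $g\ge c_g$ on $(0,\infty)$. Along a subsequence, $v_n\wto u^0\in X(0)$ and the measures $g(|[v_n]|)\H$ converge weakly$^*$. By (P1) and Theorem~\ref{thm:transfer}(i), $u^0$ minimizes $E$ in $X(0)$, and $\|u^0\|_\infty\le M$.

Given $n\in\mathbb N$, write $t_j:=jT/n$, and set $u_n(0):=u^0$ and $\psi_n(0):=g(|[u^0]|)$. Suppose that $u_n(t_j)$ and $\psi_n(t_j)$ are defined for some $j<n$. For $t\in[t_j,t_{j+1})$ we put
\[
u_n(t):=u_n(t_j)+w(t)-w(t_j),\qquad\psi_n(t):=\psi_n(t_j).
\]
We then choose $u_n(t_{j+1})\in X(t_{j+1})$ with $\|u_n(t_{j+1})\|_\infty\le M$ and
\begin{equation}\label{scheme}
\|\nabla u_n(t_{j+1})\|^2+\D\big(u_n(t_{j+1}),\psi_n(t_j)\big)\le\inf_{v\in X(t_{j+1})}\Big(\|\nabla v\|^2+\D\big(v,\psi_n(t_j)\big)\Big)+\frac1{n^2},
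\end{equation}
which is possible by truncation. Finally, $\psi_n(t_{j+1}):=\psi_n(t_j)\vee g(|[u_n(t_{j+1})]|)$. By construction,
\begin{equation}\label{adm}
u_n(t)\in X(t),\qquad\|u_n(t)\|_\infty\le3M,\qquad g(|[u_n(s)]|)\le\psi_n(s)\le\psi_n(t)\quad\text{for }s\le t .
\end{equation}
The surface energy measure and the residual in the energy balance are
\[
\mu_n(t):=\psi_n(t)\H,\qquad R_n(t):=\|\nabla u_n(t)\|^2+\mu_n(t)(\R^d)-E(u^0)-2\int_0^t\langle\nabla u_n(\tau),\partial_t\nabla w(\tau)\rangle\di\tau .
\]

\subsection{Energy estimates and compactness}\label{sub:est}
The first lemma is standard.

\begin{lemma}[Discrete stability and a priori bounds]\label{lem:discrete}
There is a sequence $\eps_n\to0$ such that, for all $n$ and all $t\in[0,T]$,
\begin{gather}
\|\nabla u_n(t)\|^2\le\|\nabla v\|^2+\D(v,\psi_n(t))+\eps_n\quad\text{for all }v\in X(t), \label{stab}\\
R_n(t)\le1/n,\qquad\|\nabla u_n(t)\|+\mu_n(t)(\R^d)+\H(J_{u_n(t)})\le C. \label{apriori}
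\end{gather}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{increment}
\D\big(u_n(t_{j+1}),\psi_n(t_j)\big)=\int\big(\psi_n(t_{j+1})-\psi_n(t_j)\big)\di\H .
\end{equation}
Together with \eqref{Dlip} and \eqref{scheme}, this gives \eqref{stab} at $t=t_{j+1}$ with error $n^{-2}$. At $t=0$ we argue in the same way, using the minimality of $u^0$. Taking $v=w(t_j)$ bounds $\|\nabla u_n(t_j)\|$, and hence $\|\nabla u_n(t)\|\le C$ for all $t$.

For $t\in(t_j,t_{j+1})$, it suffices to check \eqref{stab} when $\|\nabla v\|\le\|\nabla u_n(t)\|$. Testing \eqref{stab} at time $t_j$ with $v-w(t)+w(t_j)$ gives the claim with $\eps_n:=n^{-2}+C\max_j(W(t_{j+1})-W(t_j))$.

We have $R_n(0)=0$, and $R_n$ is constant on each $[t_j,t_{j+1})$. The function $u_n(t_j)+w(t_{j+1})-w(t_j)$ is a competitor in \eqref{scheme} with zero dissipation. By \eqref{increment}, $R_n$ therefore increases by at most $n^{-2}$ at $t_{j+1}$. So $R_n(t)\le1/n$, which implies $c_g\H(J_{u_n(t)})\le\mu_n(t)(\R^d)\le C$.
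\end{proof}

For $s\le t$, define
\begin{equation}\label{defgamma}
\gamma_n(s,t):=\|\nabla u_n(t)-\nabla w(t)+\nabla w(s)\|^2-\|\nabla u_n(s)\|^2+\big(\mu_n(t)-\mu_n(s)\big)(\R^d).
\end{equation}
Testing \eqref{stab} at time $s$ with $u_n(t)-w(t)+w(s)$ shows that $\gamma_n(s,t)\ge-\eps_n$. For a partition $\pi=\{0=s_0<\dots<s_k=t\}$ of $[0,t]$ we set
\[
\omega(\pi):=\max_i\big(W(s_i)-W(s_{i-1})\big)^{1/2},
\]
with $\omega(\{0\}):=0$. Note that $\omega(\pi)$ tends to zero with the mesh size of $\pi$.

\begin{lemma}[Asymptotic energy balance]\label{lem:slack}
For every $t\in[0,T]$ and every partition $\pi=(s_i)_{i=0}^k$ of $[0,t]$,
\[
\lim_{n\to\infty}R_n(t)=0,\qquad\limsup_{n\to\infty}\sum_{i=1}^k\gamma_n(s_{i-1},s_i)\le C\omega(\pi).
\]
\end{lemma}

\begin{proof}
Let $\sigma_n:=\nabla u_n-\nabla w$. For $\tau\le s'$, set $y:=u_n(\tau)+w(s')-w(\tau)\in X(s')$. By \eqref{convex} and \eqref{adm}, the midpoint $\frac12(y+u_n(s'))$ has zero dissipation with respect to $\psi_n(s')$. Hence \eqref{stab} at time $s'$ and the parallelogram identity give
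\[
\tfrac12\|\sigma_n(\tau)-\sigma_n(s')\|^2\le\|\nabla y\|^2-\|\nabla u_n(s')\|^2+2\eps_n\le V_n(s')-V_n(\tau)+2\eps_n .
\]
Here $V_n:=C_1W-\|\nabla u_n\|^2$, with a constant $C_1$ determined by \eqref{apriori} and $W(T)$. In particular, $V_n$ is uniformly bounded. For $s\le\tau\le s'$, we add the same inequality for the pair of times $(s,\tau)$ and find
\begin{equation}\label{quadvar}
\|\sigma_n(\tau)-\sigma_n(s')\|^2\le2\big(V_n(s')-V_n(s)\big)+8\eps_n .
\end{equation}
Next, we have
\[
\|\sigma_n(s')+\nabla w(s')\|^2-\|\sigma_n(s')+\nabla w(s)\|^2=2\int_s^{s'}\langle\sigma_n(s')+\nabla w(\tau),\partial_t\nabla w(\tau)\rangle\di\tau .
\]
The definitions of $\gamma_n$ and $R_n$ thus yield
\[
\gamma_n(s,s')=R_n(s')-R_n(s)+2\int_s^{s'}\langle\sigma_n(\tau)-\sigma_n(s'),\partial_t\nabla w(\tau)\rangle\di\tau .
\]
We sum over the partition, and use \eqref{quadvar} and the Cauchy--Schwarz inequality:
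\begin{align*}
\Big|\sum_{i=1}^k\gamma_n(s_{i-1},s_i)-R_n(t)\Big|&\le2\Big(2\big(V_n(t)-V_n(0)\big)+8k\eps_n\Big)^{1/2}\Big(\sum_{i=1}^k\big(W(s_i)-W(s_{i-1})\big)^2\Big)^{1/2}\\
&\le C(1+k\eps_n)^{1/2}\,\omega(\pi).
\end{align*}
As $R_n(t)\le1/n$, the second claim follows. As $\gamma_n\ge-\eps_n$, we also get $\liminf_nR_n(t)\ge-C\omega(\pi)$ for every $\pi$, which proves the first one.
\end{proof}

We turn to compactness. For $\phi\in C(\ol{\Omega'})$ with $\phi\ge0$, the functions $t\mapsto\int\phi\di\mu_n(t)$ are nondecreasing and uniformly bounded. We apply Helly's selection theorem for a countable dense set of such $\phi$, and (P1) at the times in $I:=\mathbb Q\cap[0,T]$. A diagonal argument provides a subsequence, fixed from now on, such that
\begin{equation}\label{limits}
\mu_n(t)\wsto\mu(t)\quad\text{for all }t\in[0,T],\qquad u_n(s)\wto u(s)\quad\text{for all }s\in I .
\end{equation}
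The measures $\mu(t)$ are nondecreasing in $t$. The key fact is that $\mu(t)$ is almost entirely accounted for by the openings of the limit displacements.

\begin{proposition}[Bound on the defect]\label{prop:defect}
Let $\pi=(s_i)_{i=0}^k$ be a partition of $[0,t]$. Suppose that, along some further subsequence, $u_n(s_i)\wto u^i$ for all $i$. Let $\theta:=\max_i|[u^i]|$. Then $\mu(t)-g(\theta)\H$ is a nonnegative measure of total mass at most $C\omega(\pi)$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}
We now deduce the theorem from Proposition~\ref{prop:defect}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: The limit evolution and irreversibility.}
For $t\in I$, the function $u(t)$ is given by \eqref{limits}. For $t\notin I$, let $u(t)$ be any limit point of $(u_n(t))_n$, which exists by (P1), \eqref{adm}, and \eqref{apriori}. Then $u(t)\in X(t)$, and (a) holds because $u(0)=u^0$. With $I_t:=(I\cap[0,t])\cup\{t\}$, define
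\begin{equation}\label{defpsi}
K(t):=\bigcup_{s\in I_t}J_{u(s)},\qquad\psi(t):=\sup_{s\in I_t}g(|[u(s)]|).
\end{equation}
Choose nested partitions $\pi_m$ of $[0,t]$ whose union is $I_t$, and set
\[
\theta^m:=\max_{s\in\pi_m}|[u(s)]|,\qquad\delta^m:=\mu(t)-g(\theta^m)\H .
\]
Then $g(\theta^m)$ increases to $\psi(t)$, and $\delta^m(\R^d)\to0$ and $\delta^m\ge0$ by Proposition~\ref{prop:defect}. By monotone convergence,
\begin{equation}\label{identify}
\mu(t)=\psi(t)\H .
\end{equation}
We have $K(t)=\{\psi(t)>0\}$ and $\psi(t)\ge c_g$ on $K(t)$, so $\H(K(t))<\infty$. Moreover, $K(t)$ is rectifiable, and $K(t)\subset\Omega\cup\partial_D\Omega$ because $u(s)=w(s)$ on $\Omega'\sm\ol\Omega$. Hence $(K(t),\psi(t))\in\mathcal C$ and $u(t)\in AD(w(t),K(t),\psi(t))$. Property (b) follows from \eqref{identify} and the monotonicity of $\mu(t)$. We also see from \eqref{identify} that, up to an $\H$-null set, $\psi(t)$ does not depend on the choice of the limit point $u(t)$.

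\emph{Step 2: Stability.}
Fix $t$, and consider any subsequence along which $u_n(t)\wto u(t)$ and $\|\nabla u_n(t)\|$ has a limit $\lambda$. By (P1), $\|\nabla u(t)\|\le\lambda$. Let $v\in X(t)$ be bounded. We apply Theorem~\ref{thm:transfer}(ii) with $G=\R^d$ to the memory variables $\psi_n(t)$ and the functions $u_n(s)$, $s\in\pi_m$. Inserting the resulting $v_n\in X(t)$ into \eqref{stab}, and letting $n\to\infty$ and then $\eta\to0$, we obtain
\[
\lambda^2\le\|\nabla v\|^2+\D(v,g(\theta^m))+2L\|v\|_\infty\,\delta^m(\R^d).
\]
By \eqref{Dlip} and \eqref{identify}, $\D(v,g(\theta^m))\le\D(v,\psi(t))+\delta^m(\R^d)$. Letting $m\to\infty$, and removing the boundedness of $v$ by truncation, we conclude that
\begin{equation}\label{limstab}
\|\nabla u(t)\|^2\le\lambda^2\le\|\nabla v\|^2+\D(v,\psi(t))\quad\text{for all }v\in X(t).
\end{equation}
If $(H,\zeta)$ and $v$ are as in (c), then $g(|[v]|)\vee\psi(t)\le\zeta$, and so $\D(v,\psi(t))+\int\psi(t)\di\H\le\int_H\zeta\di\H$. Thus \eqref{limstab} implies (c).

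\emph{Step 3: Convergence of the strains and energy balance.}
The choice $v=u(t)$ in \eqref{limstab} gives $\lambda=\|\nabla u(t)\|$. Hence $\nabla u_n(t)\to\nabla u(t)$ strongly in $L^2$ along the subsequence of Step~2. Furthermore, $u(t)$ minimizes $\|\nabla v\|^2$ on the convex set $\{v\in X(t)\colon\D(v,\psi(t))=0\}$, which does not depend on the limit point. By strict convexity, all limit points of $(u_n(t))_n$ have the same gradient. Therefore, along the whole sequence in \eqref{limits},
\[
\nabla u_n(t)\to\nabla u(t)\quad\text{in }L^2(\Omega';\R^d)\quad\text{for every }t\in[0,T].
\]
In particular, $t\mapsto\nabla u(t)$ is measurable and bounded. We pass to the limit in the definition of $R_n(t)$, using Lemma~\ref{lem:slack}, \eqref{limits}, \eqref{identify}, and dominated convergence:
\[
\E(u(t),K(t),\psi(t))=E(u^0)+2\int_0^t\langle\nabla u(\tau),\partial_t\nabla w(\tau)\rangle\di\tau\quad\text{for all }t\in[0,T].
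\]
This is (d).
\end{proof}

\subsection{A Gronwall inequality for the defect}\label{sub:defect}
It remains to prove Proposition~\ref{prop:defect}.

\begin{proof}[Proof of Proposition~\ref{prop:defect}]
For $i=0,\dots,k$ let
\[
\theta_i:=\max_{0\le j\le i}|[u^j]|,\qquad\delta_i:=\mu(s_i)-g(\theta_i)\H .
\]
By \eqref{adm} and Theorem~\ref{thm:transfer}(i), we have $\theta_i\le6M$ everywhere and $\delta_i\ge0$. Also $\delta_0=0$, since $\psi_n(0)=g(|[u^0]|)$ for all $n$. Passing to a subsequence, we may assume that $\gamma_n(s_{i-1},s_i)\to\gamma_i\ge0$ for $i=1,\dots,k$. By Lemma~\ref{lem:slack}, $\sum_i\gamma_i\le C\omega(\pi)$.

\emph{Step 1: One time step.}
We claim that, for $i=1,\dots,k$ and every Borel set $B\subset\R^d$,
\begin{equation}\label{onestep}
\delta_i(B)\le\int_B\big(1+L(\theta_i-\theta_{i-1})\big)\di\delta_{i-1}+\gamma_i .
\end{equation}
By inner regularity we may assume that $B$ is compact. Let $G\supset B$ be open, and let $\phi\in C_c^\infty(G;[0,1])$ equal $1$ on an open set $O\supset B$. Given $\eta>0$, apply Theorem~\ref{thm:transfer}(ii) to $v=u^i$, with the memory variables $\psi_n(s_{i-1})$ and the functions $u_n(s_0),\dots,u_n(s_{i-1})$. Since $|[u^i]|\vee\theta_{i-1}=\theta_i$, we obtain $v_n\in X(s_i)$ with $v_n\to u^i$ and $\nabla v_n\to\nabla u^i$ in $L^2$, and
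\begin{equation}\label{costvn}
\limsup_{n\to\infty}\D(v_n,\psi_n(s_{i-1});G)\le\int_G\big(g(\theta_i)-g(\theta_{i-1})\big)\di\H+L\int_G(\theta_i-\theta_{i-1})\di\delta_{i-1}+\eta .
\end{equation}
We test \eqref{stab} at time $s_{i-1}$ with
\[
y_n:=\phi v_n+(1-\phi)u_n(s_i)-w(s_i)+w(s_{i-1})\in X(s_{i-1}).
\]

To estimate its elastic energy, set $F:=\nabla u^i-\nabla w(s_i)+\nabla w(s_{i-1})$ and $r_n:=\nabla u_n(s_i)-\nabla u^i$. Since $v_n-u_n(s_i)\to0$ in $L^2$, we have $\nabla y_n=F+(1-\phi)r_n+o(1)$ in $L^2$. As $r_n\to0$ weakly in $L^2$, it follows that
\begin{equation}\label{elastic}
\|\nabla y_n\|^2=\|F\|^2+\|(1-\phi)r_n\|^2+o(1)\le\|F+r_n\|^2+o(1).
\end{equation}
Note that $\|F+r_n\|^2$ is the first term of $\gamma_n(s_{i-1},s_i)$ in \eqref{defgamma}.

To estimate its dissipation, observe that $|[y_n]|$ equals $|[v_n]|$ in $O$ and equals $|[u_n(s_i)]|$ outside $G$. In $G\sm O$ it is bounded by the larger of the two, by \eqref{convex}. Since $g(|[u_n(s_i)]|)\le\psi_n(s_i)$, we get
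\begin{equation}\label{surface}
\D(y_n,\psi_n(s_{i-1}))\le\D(v_n,\psi_n(s_{i-1});G)+\big(\mu_n(s_i)-\mu_n(s_{i-1})\big)(\R^d\sm O).
\end{equation}

Inserting \eqref{elastic} and \eqref{surface} into \eqref{stab}, and recalling \eqref{defgamma}, we find
\[
\big(\mu_n(s_i)-\mu_n(s_{i-1})\big)(O)\le\D(v_n,\psi_n(s_{i-1});G)+\gamma_n(s_{i-1},s_i)+o(1).
\]
The measures on the left are nonnegative and $O\supset B$ is open. So the $\liminf$ of the left-hand side is at least $(\mu(s_i)-\mu(s_{i-1}))(B)$. We use \eqref{costvn}, let $\eta\to0$, and let $G$ decrease to $B$. This gives
\[
\big(\mu(s_i)-\mu(s_{i-1})\big)(B)\le\int_B\big(g(\theta_i)-g(\theta_{i-1})\big)\di\H+L\int_B(\theta_i-\theta_{i-1})\di\delta_{i-1}+\gamma_i ,
\]
which is \eqref{onestep}.

\emph{Step 2: Summation.}
Apply \eqref{onestep} to $B=\{e^{-L\theta_i}>r\}$ and integrate over $r\in(0,1)$. As $1+y\le e^y$, we obtain
\[
\int e^{-L\theta_i}\di\delta_i\le\int e^{-L\theta_i}\big(1+L(\theta_i-\theta_{i-1})\big)\di\delta_{i-1}+\gamma_i\le\int e^{-L\theta_{i-1}}\di\delta_{i-1}+\gamma_i .
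\]
Summing over $i$, and using $\delta_0=0$ and $\theta_k\le6M$, we conclude that
\[
\delta_k(\R^d)\le e^{6LM}\sum_{i=1}^k\gamma_i\le C\omega(\pi).\qedhere
\]
\end{proof}

\end{document}
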